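\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Simple groups and non-real Beauville surfaces]{Finite simple groups and Beauville surfaces without real structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite simple groups which give rise to a Beauville surface without real structure. They are all the non-abelian ones except $PSL_2(2^e)$, $PSL_2(7)$ and $A_6$, and each of them gives a surface which is not even biholomorphic to its complex conjugate.

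We then study surfaces which are biholomorphic to their conjugates but not real. Contrary to a theorem of Bauer, Catanese and Grunewald, no alternating group gives such a surface. The double cover of $A_n$ does so exactly for $n\ge 8$, and so do infinitely many simple groups $Sp_4(2^e)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Beauville's quotient of a product of two Fermat quintics led Catanese \cite{Cat1} to single out the rigid surfaces having an unramified covering by a product of curves of genus at least $2$. Such a \emph{Beauville surface} has a unique minimal realization $S=(C_1\times C_2)/G$, and $G$ is called the group of $S$. The groups of our surfaces will be perfect. They therefore preserve both factors, and $S$ is given by the following data \cite[\S3.1]{BCG}.

\begin{df}
A \emph{triple} in a finite group $G$ is a system of generators $T=(a,b,c)$ with $abc=1$. Let $\Sigma(T)$ be the set of all conjugates of powers of $a,b,c$. A \emph{Beauville structure} is a pair of triples with $\Sigma(T_1)\cap\Sigma(T_2)=\{1\}$.
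\end{df}

The surface $S$ is \emph{real} if it has an antiholomorphic involution. It can fail to be real in two ways. We call $S$ \emph{chiral} if it is not biholomorphic to the conjugate surface $\bar S$, and \emph{pseudo-real} if $S\cong\bar S$ but $S$ is not real.

\medskip
\centerline{\it 1. Which simple groups give non-real surfaces?}
\smallskip

Bauer, Catanese and Grunewald found chiral surfaces with group $S_n$, and with group $A_n$ for $n\ge16$, $n\equiv4\bmod 12$, $n\not\equiv3,4\bmod7$ \cite[Theorem 1.4, Proposition 3.16]{BCG}. It has since been proved that every non-abelian finite simple group other than $A_5$ has a Beauville structure \cite{GLL,GM2,FMP}. For a single curve, chirality was settled by Leemans and Liebeck \cite{LL} and by Lucchini and Spiga \cite{LuS}: every such group except $PSL_2(q)$ has a generating pair which no automorphism inverts. These results do not provide a pair belonging to a Beauville structure, and for surfaces the list of exceptions turns out to be different.

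\begin{teo}\label{main}
Let $G$ be a non-abelian finite simple group.

(a) If $G$ is $PSL_2(2^e)$, $PSL_2(7)$ or $A_6$, then every Beauville surface with group $G$ is real.

(b) In all other cases there is a Beauville surface $S$ with group $G$ which is not biholomorphic to $\bar S$.
\end{teo}

The case of $PSL_2(2^e)$ is a direct consequence of Macbeath's work \cite{Mac}. Compare also \cite{Fai}, which studies groups all of whose Beauville structures are strongly real.

\medskip
\centerline{\it 2. Are there pseudo-real Beauville surfaces?}
\smallskip

Theorem 1.6 and Proposition 5.16 of \cite{BCG} assert that there are, with groups $A_{3p+1}$ and $SL_2(p)$ for suitable primes $p$. We know of no other examples in the literature. Both assertions need to be corrected.

\begin{teo}\label{none}
No Beauville surface with group $A_n$ ($n\ge5$) or $SL_2(p)$ ($p\ge5$ prime) is pseudo-real.
\end{teo}

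The phenomenon does exist. It appears, with no congruence condition on $n$, on passing to the non-split double cover $\hat A_n$ of $A_n$. It also occurs for simple groups.

\begin{teo}\label{spin}
Let $n\ge5$. There is a pseudo-real Beauville surface with group $\hat A_n$ if and only if $n\ge8$.
\end{teo}

\begin{teo}\label{sp4}
For every sufficiently large $e\equiv2\bmod4$ there is a pseudo-real Beauville surface with group $Sp_4(2^e)$.
\end{teo}

We do not determine all the simple groups with this last property.

Theorem \ref{main} is proved by explicit constructions in Section 4 and by counting in Section 5. The proof depends on the classification of finite simple groups, on the Atlas \cite{Atl}, and on results of Guralnick and Malle \cite{GM1,GM2}, which supply one of the two triples in most cases. We use Atlas notation, with $L_n^+=L_n$ and $L_n^-=U_n$. Permutations act on the left.

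\section{Triangular curves and their mirrors}

Let $G$ be a non-trivial finite perfect group and $T=(a,b,c)$ a triple. Put $B=\{-1,1,\infty\}\subset\PP^1$ and take $0$ as base point. Let $\alpha,\beta,\gamma$ be the standard loops around the points of $B$, reached through the closed upper half plane, with $\alpha\beta\gamma=1$. Sending them to $a,b,c$ defines a curve $C(T)$ with a $G$-action and with $C(T)/G=\PP^1$. A cyclic permutation of $T$ does not change this $G$-curve. The elements of $G$ having a fixed point are those of $\Sigma(T)$.

Let $N(T)$ be the group of holomorphic and antiholomorphic automorphisms of $C(T)$ which normalize $G$. Each of them induces an automorphism of $G$.

\begin{df}
A \emph{mirror} of $T$ is an automorphism $r$ of $G$ of one of two kinds.

\emph{First kind:} $r(a)=a^{-1}$ and $r(b)=b^{-1}$.

\emph{Second kind:} $r(a)=b^{-1}$ and $r(b)=a^{-1}$, or the same with $(b,c)$ or $(c,a)$ in place of $(a,b)$.
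\end{df}

There are at most four mirrors. Each inverts an entry of $T$, and has order exactly $2$ because $G$ is neither cyclic nor dihedral.

\begin{lem}\label{curve}
Every mirror $r$ is induced by an antiholomorphic involution $\rho_r\in N(T)$. These can be chosen so that the cube of every antiholomorphic $f\in N(T)$ lies in a coset $G\rho_r$.
\end{lem}

\begin{proof}
The group $N(T)/G$ embeds in the group $S_3\times\Z/2$ of conformal and anticonformal symmetries of $(\PP^1,B)$. So $f^3$ lies over one of four antiholomorphic involutions. One is $z\mapsto\bar z$. The other three become $z\mapsto-\bar z$ after a cyclic permutation of $B$.

Both maps fix $0$. The first inverts $\alpha$ and $\beta$, and the second interchanges $\alpha$ and $\beta^{-1}$. Such a map lifts to $C(T)$ exactly when it preserves the kernel of the monodromy, that is, when the corresponding mirror $r$ exists. The lift fixing the base point of $C(T)$ is then an involution inducing $r$.
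\end{proof}

\section{Questions of reality}

Let $S$ be the surface of a Beauville structure $(T_1,T_2)$. A \emph{matching} consists of mirrors $r_i$ of $T_i$ and an element $g\in G$ with $r_1=\Int_g\circ r_2$. Its \emph{defect} is $g\,r_2(g)$. The defect is central, since $r_1^2=r_2^2=1$. We shall use the condition
\begin{equation}\label{noswap}
\text{no automorphism of $G$ carries $\Sigma(T_1)$ onto $\Sigma(T_2)$.}
\end{equation}
It holds if $\Sigma(T_1)$ or $\Sigma(T_2)$ contains a subgroup of prime order whose conjugacy class is invariant under $\Aut(G)$. This is so when the Sylow subgroups for that prime are cyclic.

The next argument is the antiholomorphic counterpart of Jones's description of $\Aut(S)$ in \cite{Jon}.

\begin{prop}\label{crit}
If there is a matching, then $S\cong\bar S$. If there is a matching of defect $1$, then $S$ is real. Under \eqref{noswap} both converses hold.
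\end{prop}

\begin{proof}
Given a matching, the map $(\rho_{r_1},g\rho_{r_2})$ normalizes the diagonal action of $G$ and descends to $S$. Its square is $(1,g\,r_2(g))$, which acts trivially on $S$ exactly when the defect is $1$.

Conversely, let $\sigma$ be an antiholomorphic automorphism of $S$. By uniqueness of the minimal realization, $\sigma$ lifts to a map of $C(T_1)\times C(T_2)$ which normalizes $G$ and is a product map up to an interchange of the factors (\cite{Cat1}, \cite[Proposition 3.2]{Cat2}). An interchange would contradict \eqref{noswap}. So the lift is $(f_1,f_2)$, where the $f_i\in N(T_i)$ induce the same automorphism of $G$. By Lemma \ref{curve}, $\sigma^3$ has a lift $(\rho_{r_1},g\rho_{r_2})$, and this gives a matching. If $\sigma^2=1$, its defect is $1$.
\end{proof}

If $r_2$ is conjugation by an element $u$ of a larger group, the defect is
\begin{equation}\label{defect}
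(gu)^2u^{-2}.
\end{equation}
In particular it is $1$ when $G=SL_2(q)$ and $u\in GL_2(q)$. Indeed $u$ and $gu$ are then non-scalar with scalar squares, so both squares equal $-\det u$.

\begin{proof}[Proof of Theorem \ref{none}]
Let $n\ge7$. A subgroup of prime order $p$ in $A_n$ is normalized by an odd permutation: a transposition if $p=2$, a $(p-1)$-cycle if it is generated by a $p$-cycle, and an interchange of two $p$-cycles otherwise. Since $\Aut(A_n)=S_n$, condition \eqref{noswap} always holds. All defects are $1$ because the centre is trivial, so Proposition \ref{crit} applies. The groups $A_5=L_2(4)$ and $A_6=L_2(9)$ are covered by Proposition \ref{L2real} below.

In $SL_2(p)$ any two subgroups of the same prime order are conjugate, so \eqref{noswap} holds. All automorphisms come from $GL_2(p)$, so all defects are $1$.
\end{proof}

\begin{oss}
In the proof of \cite[Proposition 3.17]{BCG} a mirror of the second kind is discarded because the associated operation on generating pairs has square $(a,c)\mapsto(a,aca^{-1})$. This square is an inner automorphism. It only records a change of base point, and is no obstruction to reality.
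\end{oss}

\section{Explicit systems of generators}

\subsection{Alternating groups}\label{alt}

We use two theorems of Jordan \cite[\S3.3]{DM}. A primitive group of degree $n$ contains $A_n$ if it contains a cycle of prime length at most $n-3$, or if $n\ge9$ and it contains a double transposition. To check primitivity, note that in an imprimitive group the support of a cycle of prime length lies in one block.

On the set $\Z/(n-2)\cup\{P,Q\}$ define the even permutation
\[
y_n=(1,2,\dots,n-2)\quad(n\text{ odd}),\qquad y_n=(1,2,\dots,n-2)(P,Q)\quad(n\text{ even}).
\]
For $n\ge7$, a permutation inverting $y_n$ preserves $\{P,Q\}$ and acts on $\Z/(n-2)$ as a reflection $i\mapsto k-i$.

\begin{prop}\label{An}
For $n\ge7$ there is a chiral Beauville surface with group $A_n$.
\end{prop}

\begin{proof}
Let $x=(P,Q,4,2,1)$, $y=y_n$ and $T_1=(x,y,(xy)^{-1})$. Then $xy$ equals $(2,3)(4,5,\dots,n-2,P,Q)$ for $n$ odd, and $(2,3)(4,5,\dots,n-2,P)$ for $n$ even. The supports of the conjugates of $x$ under $\langle y\rangle$ contain $P$ and cover all points. So $\langle x,y\rangle$ is primitive. It is $A_n$ by Jordan's theorem if $n\ge8$, and because its order is divisible by $35$ if $n=7$.

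A mirror of the first kind would reflect the pentagon $x$ and preserve $\{P,Q\}$. It would thus fix $2$ and interchange $1$ and $4$, giving $4\equiv k\equiv5$. The entries of $T_1$ have different cycle types, except that $x$ and $y$ are both $5$-cycles when $n=7$. In that case the fixed points $P,Q$ of $y$ are adjacent in $x$, while the fixed points $3,5$ of $x$ are not adjacent in $y$. Hence $T_1$ has no mirror.

Now rename the points $1,\dots,n$. Take $a=(1,\dots,n)$, $t=(1,2)$ for $n$ odd, and $a=(1,\dots,n-1)$, $t=(1,n)$ for $n$ even. Put $b=ta^{-1}t$. Then $ab$ is a $3$-cycle whose conjugates under $\langle a\rangle$ generate $A_n$. Let $T_2=(a,b,(ab)^{-1})$. A non-trivial element of $\Sigma(T_2)$ is a $3$-cycle, or has no fixed point ($n$ odd), or has exactly one ($n$ even). No power of $x$, $y$ or $xy$ is of this form. So $(T_1,T_2)$ is a Beauville structure. It satisfies \eqref{noswap} and has no matching.
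\end{proof}

\subsection{The groups $L_2(q)$}

We work with traces, as in \cite{Mac,FJ}. Any three elements of $\F_q$ are the traces of $A,B,AB$ for some $A,B\in SL_2(q)$ \cite{Mac}. The matrix $u=AB-BA$ is invertible exactly when $A,B$ have no common eigenvector over $\bar\F_q$. By the Cayley--Hamilton theorem it then inverts $A$ and $B$. So every triple in $L_2(q)$ has a mirror of the first kind in $PGL_2(q)$.

Suppose that $\tr A=\tr B=\alpha$ and $\tr AB=\gamma$. Then $v=A-B$ has trace zero and $vA=B^{-1}v$, and
\begin{equation}\label{dets}
\det v=2+\gamma-\alpha^2,\qquad \det u=(2-\gamma)\det v .
\end{equation}
Thus $v$ gives a mirror of the second kind. Recall that an element of $PGL_2(q)$ is inner exactly when its determinant is a square.

\begin{prop}\label{L2real}
If $q\ge4$ is even or $q\in\{7,9\}$, every Beauville surface with group $L_2(q)$ is real.
\end{prop}

\begin{proof}
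The centre is trivial, so it suffices to find a matching. For even $q$ both mirrors of the first kind are inner.

Let $q=7$ or $9$. The prime $7$, respectively $5$, occurs in at most one of the two triples. So one triple $T$ has entries of order at most $4$. As the group is not solvable, these orders are $3,3,4$ or $4,4,4$ or $4,4,3$. After a cyclic permutation we may choose lifts with $\tr A=\tr B=\alpha$. Then either $\gamma^2=2$, or $\alpha^2=2$ and $\gamma=\pm1$.

If $\alpha^2=2$ and $\gamma=1$, then $\tr A^2B=0$, and $A,AB$ generate a quotient of the $(2,3,4)$ triangle group. If $\alpha^2=2$, $\gamma=-1$ and $q=9$, then $\tr AB^{-1}=0$, and we get a quotient of the $(2,4,4)$ triangle group. Both are solvable. In the remaining cases $2-\gamma$ is a non-square: it is $3$, $5$ or $6$ for $q=7$, and has norm $-1$ for $q=9$. By \eqref{dets}, $T$ has a mirror in each coset of $L_2(q)$ in $PGL_2(q)$. One of them matches the mirror of the first kind of the other triple.
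\end{proof}

\begin{prop}\label{L2}
For odd $q\ge11$ there is a chiral Beauville surface with group $L_2(q)$.
\end{prop}

\begin{proof}
Let $\chi$ be the quadratic character of $\F_q$ and $\epsilon=\chi(-1)$. An element of trace $s\ne\pm2$ has order dividing $(q-\epsilon\chi(4-s^2))/2$ in $L_2(q)$.

Consider traces $(\alpha,\alpha,\gamma)$ such that $A,B$ have order $(q\pm1)/2\ge6$ in $L_2(q)$, $\chi(2-\gamma)=1$, and $2+\gamma\ne\alpha^2$. By Dickson's list of subgroups they define a triple $(a,b,c)$. Call $\chi(2+\gamma-\alpha^2)$ its \emph{sign}. We claim that all its mirrors lie in $PGL_2(q)$ and have determinant of this sign. For $u$ and $v$ this is \eqref{dets}. Any other mirror inverts $a$ or $b$. Since $(q-1)/2>\sqrt q+1$, the element $\alpha^2$ lies in no proper subfield, so the mirror lies in $PGL_2(q)$. It follows that $\gamma=\pm\alpha$, and changing the signs of $A$ and $B$ we may assume $\gamma=\alpha$. Now \eqref{dets} applies to each cyclic permutation of the triple, which proves the claim.

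For $T_2$ take traces $(\alpha,\alpha,\alpha)$ with entries of order $(q+\epsilon)/2$. Since $\chi(4-\alpha^2)=-1$, the sign of $\alpha$ can be chosen so that $\chi(2-\alpha)=1$. For $q=11$ take $\alpha=-2$ instead. This gives entries of order $11$, and all mirrors have sign $\epsilon$.

For $T_1$ take traces $(\beta,\beta,t^2-2)$, where $\beta$ belongs to an element of order $(q-\epsilon)/2$, $\chi(4-t^2)=1$ and $t^2\ne\beta^2$. The third entry is unipotent if $t=0$, and otherwise has order dividing $(q-\epsilon)/2$. The sign is $\chi(t^2-\beta^2)$, so $t=0$ gives sign $\epsilon$. To obtain $-\epsilon$ we need $\chi(\beta^2-t^2)=-1$. Hasse's bound gives
\[
\sum_{t\in\F_q}\bigl(1+\chi(4-t^2)\bigr)\bigl(1-\chi(\beta^2-t^2)\bigr)\ge q+1-2\sqrt q .
\]
The values $t=\pm2,\pm\beta$ contribute at most $8$, so a suitable $t$ exists for $q\ge17$. For $q=11,13$ we have $\beta^2=3$, and $t=1$ works.

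Choose $T_1$ of sign opposite to that of $T_2$. The orders in the two triples are coprime, and there is no matching.
\end{proof}

\subsection{The groups $L_3(q)$ and $U_3(q)$}

Let $\Phi_e^*(q)$ be the largest divisor of $q^e-1$ coprime to all $q^i-1$ with $0<i<e$.

\begin{prop}\label{L3}
For $q\ge3$ and $\epsilon=\pm$ there is a chiral Beauville surface with group $G=L_3^\epsilon(q)$.
\end{prop}

\begin{proof}
By \cite[Propositions 3.11, 3.13]{GM1} there is a triple $T_2$ with entries of order $\Phi_3^*(q)$, respectively $\Phi_6^*(q)$. These entries are not conjugate to their inverses in $PGL_3^\epsilon(q)$, so $T_2$ has no mirror in that group. It suffices to find a triple $T_1$ with no mirror outside $PGL_3^\epsilon(q)$, whose orders involve only primes dividing $q(q^2-1)$.

\emph{Step 1: the matrices.} Let $\lambda$ generate $\F_{q^2}^*$, and put $\tau=\lambda+\lambda^{\epsilon q}$ and $D=\lambda^{1+\epsilon q}$. We use the standard Hermitian form and write $\bar s=s^q$. We choose $A=(a_{ij})\in GL_2^\epsilon(q)$ of trace $\tau$ and determinant $D$ such that $a_{11}\ne a_{22}$ and, unless $G=U_3(3)$,
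\[
a_{12}=t\in\F_q^*,\qquad a_{21}=-Dt .
\]
For $\epsilon=+$ take $a_{11}=0$, $a_{22}=\tau\neq0$ and $t=1$.

For $\epsilon=-$ and $q\ge4$ take $a_{11}=s$, $a_{22}=D\bar s$, where $s+D\bar s=\tau$ and $s\bar s+t^2=1$. The first equation has $q$ solutions, because $D\bar D=1$ and $D\bar\tau=\tau$. If $q$ is even, any of them will do, as $\tau\ne0$. If $q$ is odd, they are $s=\tau/2+w\theta$ with $w\in\F_q$, where $D\bar\theta=-\theta\ne0$. The second equation becomes
\[
t^2+\theta\bar\theta w^2=1-\tau^2/4D\ne0 .
\]
It has at least $q-1$ solutions, hence one with $w\ne0$. In either case $t\ne0$, since the order of $A$ does not divide $q+1$. For $q=5$ choose the sign of $t$ so that $t\ne1$.

For $U_3(3)$ take $A=(i-1)\left(\begin{smallmatrix}-1&1\\1&1\end{smallmatrix}\right)$ with $i^2=-1$, and let $\lambda$ be an eigenvalue of $A$.

Let $x=\operatorname{diag}(A,D^{-1})$, and let $y$ be the permutation matrix $e_1\mapsto e_2\mapsto e_3\mapsto e_1$. Expansion gives
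\begin{equation}\label{comm}
\det(xy-yx)=(a_{11}-a_{22})(D^{-1}-\lambda)(D^{-1}-\lambda^{\epsilon q})\ne0 .
\end{equation}
In $G$ the orders of $x$ and $y$ are $m=(q^2-1)/\gcd(3,q-\epsilon)$ and $3$. The characteristic polynomial of $xy$ is $(X-1)(X^2+(1-t)X+1)$, or $(X+1)(X+i)^2$ for $U_3(3)$. So only the permitted primes occur.

The three orders are distinct. For $\epsilon=+$ the order of $xy$ divides $4$, and for $U_3(3)$ it is $4$ or $12$. In the other cases it is not $3$, since $t\ne0$, and it is at most $q+1<m$ if $xy$ is semisimple.

\emph{Step 2: generation.} By \eqref{comm}, $\langle x,y\rangle$ is irreducible. By \cite[Tables 8.3--8.6]{BHR}, a proper irreducible subgroup contains an element of order $m$ only in $L_3(4)$, $U_3(3)$ and $U_3(5)$. In the last case it lies in a subgroup $M_{10}$.

Put $h=xyx^{-1}y^{-1}$. For $L_3(4)$ and $U_3(3)$ its characteristic polynomial is
\[
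X^3+(\tau^2/D)X^2+1,\qquad\text{respectively}\qquad X^3-(1-i)X^2+(1+i)X-1 .
\]
These are irreducible over $\F_4$ and $\F_9$, so $h$ has order $7$ in $G$. No proper subgroup has elements of both orders $7$ and $m$. In $M_{10}$, the product of elements of orders $8$ and $3$ lies outside $A_6$ and has order $4$ or $8$. But in $U_3(5)$, with $t\in\{2,3,4\}$, the order of $xy$ divides $6$ or $10$. So $T_1=(x,y,(xy)^{-1})$ is a triple in all cases.

\emph{Step 3: mirrors.} By Step 1 a mirror $r$ of $T_1$ is of the first kind. Suppose $r\notin PGL_3^\epsilon(q)$. Modulo that group $r$ is the inverse transpose or, if $\epsilon=+$ and $q$ is a square, a field or graph-field involution.

In the first case $h$ is conjugate to the transpose of $y^{-1}x^{-1}yx$. Then $\det(h-1)=\tr h-\tr h^{-1}=0$, contradicting \eqref{comm}. In the other cases $x$ is conjugate in $PGL_3(q)$ to $x^{\pm\sqrt q}$. The only powers of $x$ conjugate to $x$ are $x$ and $x^q$. Squaring the exponent gives $q\equiv1\bmod m$, which is false.
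\end{proof}

\section{The remaining simple groups}

In this section $G$ is a non-abelian finite simple group not isomorphic to any $A_n$, $L_2(q)$ or $L_3^\epsilon(q)$. We count the Tits group as sporadic. We fix one triple and choose the other at random.

\subsection{Counting triples}

The first lemma is a class function form of Gowers's quasirandomness estimate \cite{Gowers}.

\begin{lem}\label{mix}
Let $H$ be a finite group whose non-trivial irreducible characters have degree at least $D$. Let $A\subset H$ be a normal subset of density $\mu$. For random $a,b\in H$, the probability that $a,b,(ab)^{-1}\in A$ differs from $\mu^3$ by at most
\[
(\mu(1-\mu))^{3/2}/D\le 1/(8D).
\]
\end{lem}

\begin{proof}
Write $1_A=\sum c_\chi\chi$. By orthogonality the probability is $\sum c_\chi^3/\chi(1)$. Here $c_1=\mu$ and $\sum_{\chi\ne1}|c_\chi|^2=\mu(1-\mu)$.
\end{proof}

Let $T_0$ be a triple in $G$ such that some entry has order divisible by a prime with cyclic Sylow subgroups. Call $g\in G$ \emph{good} if $\langle g\rangle\cap\Sigma(T_0)=\{1\}$, and let $\mu$ be the density of the good elements. Let $\Omega\subset\Out(G)$ be the set of classes of mirrors of $T_0$, so $|\Omega|\le4$. Let $i_\omega$ be the number of involutions in the coset $\omega$ of $G$ in $\Aut(G)$, and put
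\[
\delta=\sum_{\omega\in\Omega}\Bigl(\frac{i_\omega^3}{|G|^2}+\frac{3i_\omega}{|G|}\Bigr).
\]
Involutions are counted for a similar purpose in \cite{LL}. Finally, let $P(G)$ be the probability that two random elements generate $G$.

\begin{prop}\label{count}
If $\mu^3-\frac1{56}>1-P(G)+\delta$, there is a chiral Beauville surface with group $G$.
\end{prop}

\begin{proof}
A triple with a mirror $r\in\omega$ of the first kind is determined by the three involutions $r,ra,rb\in\omega$. A triple with a mirror of the second kind is determined by $r$, one of three positions, and one entry. So at most $\delta|G|^2$ triples have a mirror with class in $\Omega$.

The non-trivial character degrees of $G$ are at least $7$ \cite{LaS,Atl}. By Lemma \ref{mix} and the hypothesis, some triple $T_1$ has good entries and no such mirror. Then $(T_0,T_1)$ is a Beauville structure which satisfies \eqref{noswap} and has no matching.
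\end{proof}

By \cite[Theorem 1.1]{MQR} the groups of this section have $P(G)>0.9$, except for $S_4(3)$, $M_{11}$ and $M_{12}$, which have $P(G)>0.8$. Apart from these three groups it therefore suffices to prove
\begin{equation}\label{goal}
\delta<\mu^3-0.118 .
\end{equation}
We record lower bounds for the right hand side:
\[
\begin{array}{c|ccccccc}
\mu&1/2&7/12&2/3&5/7&3/4&13/17&4/5\\\hline
\mu^3-0.118&0.007&0.080&0.178&0.246&0.303&0.329&0.394
\end{array}
\]

\subsection{The fixed triple}

\begin{prop}\label{fixed}
The triple $T_0$ can be chosen so that $1-\mu$ is at most the following.
\[
\begin{array}{l|c}
L_n^\epsilon(q),\ n\ge4,\ \text{not }U_4(2)&1/h,\ \text{where }h\in\{n-1,n\}\text{ is odd}\\
S_{2n}(q),\ O_{2n+1}(q),\ n\ge2&1/(2n)\\
O_{2n}^-(q),\ n\ge4&1/n\\
O_8^+(2),\ O_8^+(3)&1/6\\
\text{other }O_{2n}^+(q),\ n\ge4&5/12\\
{}^2B_2(q),\ {}^3D_4(q)&1/4\\
E_7(q)&1/2\\
\text{other exceptional groups}&1/6\\
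\text{sporadic groups}&1/5
\end{array}
\]
\end{prop}

\begin{proof}
The conjugates of a subgroup $H$ cover a set of density at most $1/|N_G(H):H|$. An element which is not good centralizes a conjugate of a power of prime order of some entry $x$. So if all non-trivial powers of $x$ have the same centralizer, the class of $x$ contributes at most $1/a(x)$ to $1-\mu$, where $a(x)=|N_G(\langle x\rangle):C_G(x)|$. In each case below the first entry provides the required prime with cyclic Sylow subgroups.

\emph{Step 1: all groups except $E_7(q)$ and $O^+_{2n}(q)$.} Guralnick and Malle \cite[\S\S3--4]{GM1} construct triples whose entries are conjugates of one element $x$.

In the linear, unitary and other classical groups, $x$ has order $\Phi_h^*(q)$, $\Phi_{2h}^*(q)$ and $\Phi_{2n}^*(q)$ respectively. For $S_6(2)$ we use a triple of elements of order $7$; see \cite[\S3]{GM2} for this and for a summary of the orders. In the exceptional groups $x$ lies in the cyclic torus of \cite[Table 6]{GM1}, whose index in its normalizer is $4$ for ${}^2B_2$ and ${}^3D_4$, and at least $6$ otherwise. In all these cases every non-trivial power of $x$ is regular semisimple, with the same centralizer as $x$, and $1/a(x)$ is at most the stated bound. In the sporadic groups $x$ has prime order and $a(x)\ge5$ \cite[Table 9]{GM1}.

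\emph{Step 2: $E_7(q)$.} By \cite[Theorem 2.2]{GM2} there is a triple of conjugates of a generator $x$ of a cyclic maximal torus of order $(q-1)(q^6+q^3+1)/\gcd(2,q-1)$. This torus lies in a Levi subgroup $L$ of type $E_6$. An element $u\in\langle x\rangle$ of prime order is either regular, of order dividing $\Phi_9^*(q)$, or lies in the central torus of $L$. In both cases the centralizer of a lift of $u$ in the simply connected group maps into $L$. Hence every element having $u$ as a power lies in $L$. Since $|N_G(L):L|=2$, we get $1-\mu\le1/2$.

\emph{Step 3: $O_{2n}^+(q)$, other than $O_8^+(2)$ and $O_8^+(3)$.} Write $p_e$ for a prime divisor of $\Phi_e^*(q)$. Let $x$ have order $\Phi_{2n-2}^*(q)$, and choose $y,z$ as follows.
\begin{itemize}
\item For $n$ odd, $y=x$ and $z$ has order $p_n$.
\item For $n\ge6$ even, $y$ has order $p_{n-1}$. The element $z$ has no fixed vector and has order $p_n$, or $p_3$ if $n=6$.
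\item For $n=4$, pick an odd prime power $m\ge13$ dividing $q^2+1$, and $\zeta$ of order $m$. Let $z$ have the eight distinct eigenvalues $\zeta^{\pm1},\zeta^{\pm q},\zeta^{\pm2},\zeta^{\pm2q}$. Take $y=x$, except that $y$ has order $31$ if $q=5$.
\end{itemize}
The elements $x,y$ are regular semisimple. By Gow's theorem \cite[Theorem 2]{Gow}, the product of their classes contains every non-trivial semisimple element. So suitable conjugates of $x,y,z$ have product $1$.

By \cite[Lemma 2.9, Table 4]{GM1}, a maximal subgroup containing $x$ is one of:
\begin{enumerate}
\item[(i)] the stabilizer of a subspace of dimension $1$ or $2$, or for $n=4$ an image of one under triality;
\item[(ii)] the normalizer of $\Omega_n(q^2)$ ($n$ odd), $SU_n(q)$ ($n\ge6$ even) or $U_3(q)$ ($n=4$);
\item[(iii)] a group from an explicit list, for $(2n,q)=(8,5),(14,2),(20,2)$.
\end{enumerate}
For $n\ge5$, $z$ has no invariant subspace of dimension $1$ or $2$. For $n=4$, an element of order $m$ with such a subspace fixes a $4$-space pointwise and is not regular, whereas $z$ is regular. This excludes (i). The orders of the groups in (ii) are prime to $p_n$, $p_{n-1}$, $m$ respectively. Those in (iii) are prime to $31$, $127$, $73$ respectively. So we have a triple.

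Semisimple elements of $G$ are conjugate to their $q$-th powers, and for even $n$ to their inverses. Thus $1-\mu$ is at most $\frac1{2n-2}+\frac1n$ for $n$ odd, $\frac1{n-1}+\frac1n$ for $n\ge6$ even, and $\frac16+\frac14$ for $n=4$, $q\ne5$. In $O_8^+(5)$ the element $z$ has order $13$, and its centralizer has index $16$ in its normalizer. This gives $\frac16+\frac16+\frac1{16}$. All these numbers are at most $5/12$.

\emph{Step 4: $O_8^+(2)$ and $O_8^+(3)$.} Elements $x$ of order $7$ have $a(x)=6$, so it suffices to find a triple of them. For $H\le G$ let $\pi(H)$ be the probability that $a,b,ab$ all have order $7$, for random $a,b\in H$. We need $\pi(G)>\sum\pi(M)/|G:M|$, summed over the classes of maximal subgroups. We use Lemma \ref{mix} and \cite{Atl}.

In $O_8^+(2)$ the elements of order $7$ have density $1/7$, and $D=28$. So $\pi(G)>0.47/7^3$. The relevant $M$ are $S_6(2)$, $A_9$ and $2^6{:}A_8$, in three classes each. Their indices are $120$, $960$, $135$, the densities are $1/7$, $1/7$, $2/7$, and $D\ge7$. The sum is at most
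\[
7^{-3}\Bigl(3.1\cdot\frac3{120}+3.1\cdot\frac3{960}+12.6\cdot\frac3{135}\Bigr)<0.37/7^3 .
\]
In $O_8^+(3)$ the density is $1/28$ and $D=300$, so $\pi(G)>2.4\cdot10^{-5}$. There are six classes of $O_7(3)$, with index $1080$, density $1/14$ and $D=78$. The other relevant subgroups form four classes of index $28431$ and three of index $189540$, with $\pi(M)\le(2/7)^2$. The sum is less than $1.7\cdot10^{-5}$.
\end{proof}

\subsection{The estimates}

We need two bounds for $\delta$. Let $k$ be the number of conjugacy classes of $G$. The product $g$ of two involutions in a coset $\omega$ is inverted by the first, and at most $|C_G(g)|$ elements of $\omega$ invert $g$. This argument of Brauer and Fowler gives $i_\omega^2\le k|G|$, and so
\begin{equation}\label{B1}
\delta\le|\Omega|\,(k+3)\sqrt{k/|G|}.
\end{equation}

Now let $G$ be of Lie type over $\F_q$, not a Suzuki or Ree group. Let $\ell$ be the untwisted rank, $N$ the number of positive roots, and $d$ the index of $G$ in its group of inner-diagonal automorphisms. By \cite[Proposition 1.3]{LLS}, $\Aut(G)$ has fewer than $2(q+1)q^{N+\ell-1}$ involutions. The order formula gives $d|G|\ge q^{2N+\ell}\prod_{i\ge2}(1-q^{-i})$. Since $\ell\ge2$, we obtain
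\begin{equation}\label{B2}
\delta<\kappa\,d^2q^{\ell-N},\qquad \kappa=85,\ 28,\ 20\ \text{ for }\ q=2,\ q=3,\ q\ge4 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is Proposition \ref{L2real}. By Propositions \ref{An}, \ref{L2} and \ref{L3}, it remains to treat the groups of this section. Take $T_0$ from Proposition \ref{fixed}.

\emph{Most groups of Lie type.} The number $N-\ell$ equals $\ell(\ell-1)/2$ in type $A_\ell$, $\ell(\ell-1)$ in types $B_\ell,C_\ell$, and $\ell(\ell-2)$ in type $D_\ell$. It is $4,20,30,56,112$ in types $G_2,F_4,E_6,E_7,E_8$. Hence \eqref{B2} implies \eqref{goal}, except possibly for $L_4^\epsilon(q)$, $S_4(q)$, $L_5^\epsilon(2)$, $U_6(2)$, $S_6(2)$, $O_8^-(2)$ and ${}^3D_4(2)$. The largest bounds which occur are $28/81$ for $G_2(3)$ and $85/256$ for $O_8^+(2)$, both with $\mu\ge5/6$.

\emph{The groups left over.} We use \eqref{B1}. By \cite[Propositions 3.6, 3.10]{FG}, $k\le q^3+3q^2$ for $L_4(q)$, and $k\le q^3+7q^2$ for $U_4(q)$ with $q\ge3$. This gives $\delta<0.08$ when $q\ge7$. The group $Sp_4(q)$ has $q^2+5q+10$ or $q^2+2q+3$ classes, according as $q$ is odd or even. This gives $\delta<0.27$ for $S_4(q)$ with $q\ge8$. The groups ${}^2B_2(q)$, ${}^2G_2(q)$, ${}^2F_4(q)$ have $|\Omega|\le1$ and $k=q+3$, $q+8$, $q^2+4q+17$. So $\delta<0.28$, the worst case being ${}^2B_2(8)$.

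Apart from $S_4(3)$, the rest are listed below. The values of $k$ come from these bounds or from \cite{Atl}.
\[
\begin{array}{l|cccc||l|cccc}
G&k\le&|\Omega|\le&\delta<&\mu\ge&G&k\le&|\Omega|\le&\delta<&\mu\ge\\\hline
L_4(3)&29&2&0.141&2/3&S_4(7)&52&2&0.068&3/4\\
L_4(4)&112&4&0.156&2/3&L_5(2)&27&2&0.099&4/5\\
L_4(5)&200&4&0.135&2/3&U_5(2)&47&2&0.186&4/5\\
U_4(3)&20&4&0.228&5/7&U_6(2)&46&4&0.014&4/5\\
U_4(4)&176&2&0.149&2/3&S_6(2)&30&1&0.151&4/5\\
U_4(5)&300&4&0.173&2/3&O_8^-(2)&39&2&0.038&3/4\\
S_4(4)&27&2&0.316&13/17&{}^3D_4(2)&35&1&0.016&3/4\\
S_4(5)&34&2&0.200&3/4&&&&&
\end{array}
\]
We have used that $\omega^2=1$ for $\omega\in\Omega$. For $L_4(3)$ we have also used that $PGL_4(3)$ inverts no element of order $13$. For $U_4(3)$ and $S_4(4)$ the value of $\mu$ is exact: the elements which are not good form two classes with centralizer of order $7$, respectively four with centralizer of order $17$. In every case \eqref{goal} holds.

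\emph{Sporadic groups.} Here $|\Omega|\le2$ and $\mu\ge4/5$. Except for $M_{11}$ and $M_{12}$, \eqref{B1} gives $\delta<0.34$, the worst case being $J_1$. The group $M_{11}$ has $165$ involutions and no outer automorphism, and $M_{12}$ has $891$ inner and $792$ outer involutions. For both, $\delta<0.19$ and $P(G)>0.8$, so Proposition \ref{count} applies.

\emph{The group $S_4(3)$.} It has order $25920$, and the entries of $T_0$ have order $5$. Fix a regular unipotent element $x$, of order $9$, and choose $y$ at random. With probability at least $3/5$ both $y$ and $xy$ are good. The element $x$ lies in just two maximal subgroups, both of index $40$.

The group $\Aut(G)=W(E_6)$ has $315$ inner and $576$ outer involutions. Nine of them invert $x$. These are outer and are not reflections, so their centralizers in $G$ have order $48$. Thus at most $9\cdot576$ choices of $y$ give a triple with a mirror of the first kind. At most $2\cdot891$ give a mirror exchanging $x$ with the inverse of another entry. A mirror $r$ in the remaining position inverts $x$ and satisfies $yry^{-1}=x^{-1}r$, which accounts for at most $9\cdot48$ choices. The total is $7398$. Since $2/40+7398/25920<3/5$, some triple has good entries and no mirror.
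\end{proof}

\section{Pseudo-real Beauville surfaces}

By Proposition \ref{crit}, a pseudo-real surface needs either a non-trivial centre or a failure of \eqref{noswap}. We realize both possibilities.

\subsection{Double covers of alternating groups}

In the real Clifford algebra with orthonormal generators $e_1,\dots,e_n$ and $e_i^2=1$, put $v_{ij}=(e_i-e_j)/\sqrt2$. These elements generate a double cover of $S_n$, whose even part is $\hat A_n$. An element of $\hat A_n$ acts on the $e_i$, by conjugation, as the underlying permutation. A product of $j$ disjoint transpositions has lifts $u$ with $u^2=(-1)^{j(j-1)/2}$.

For $n\ge7$ we have $\Aut(\hat A_n)=S_n$, so mirrors are involutions in $S_n$. By \eqref{defect}, \emph{two mirrors with $j_1$ and $j_2$ transpositions match exactly when $j_1\equiv j_2\bmod2$, and the defect is $1$ exactly when $j_1\equiv j_2\bmod4$.}

\begin{proof}[Proof of Theorem \ref{spin}]
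Let $n\ge8$. Suppose that $x$ and an involution $r$ generate $A_n$. Let $\hat x,u$ be lifts, with $\hat x$ of odd order if $x$ has odd order. Put
\[
w=\hat xu\hat x^{-1}u^{-1},\qquad T(x,r)=(\hat x,\ u\hat x^{-1}u^{-1},\ w^{-1}).
\]
This is a triple, because $\langle x,rxr\rangle$ is normal in $A_n$ and the cover does not split. It has the mirror $r$. If $w$ and $x$ have different cycle types, any other mirror $s$ is of the first kind. Such an $s$ inverts $x$ and commutes with $r$, since $sr$ and $rs$ agree on the generators. We choose:
\[
\begin{array}{c|l|l|l|l}
&n&x&r&\text{cycle type of }w\\\hline
T_1&\text{odd}&(1,\dots,n)&(1,3)(2,5)&3,3\\
T_1&\text{even}&(1,\dots,n-1)&(1,2)(3,n)&5\\\hline
T_2&\text{odd}&y_n&(P,1)(Q,5)(2,4)(3,6)&5,2,2\\
T_2&\text{even}\ge10&y_n&(P,1)(Q,2)(3,4)(5,6)&7\\
T_2&8&(1,2,3)(4,5)(6,7)&(1,8)(2,4)(3,7)(5,6)&4,4
\end{array}
\]

\emph{Step 1: generation.} Each group $\langle x,r\rangle$ is transitive. In the first row, blocks would be residue classes modulo an odd divisor $d>1$ of $n$, of size at least $3$. As $r$ moves only four points, it would preserve each block, although $1\not\equiv3\bmod d$. In the second row the group is doubly transitive. In the next two rows it contains a cycle with support $\{P,1,2,4,7\}$, respectively $\{P,1,3,4,5,6,7\}$, and the conjugates of this cycle under $\langle x\rangle$ force primitivity. Jordan's theorems now apply. In the last row the group contains the $3$-cycles on $\{1,2,3\}$, $\{4,7,8\}$, $\{5,6,8\}$ and $\{1,5,6\}$. So it is always $A_n$.

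\emph{Step 2: the entries of $T_1$ have odd order.} For odd $n$,
\[
w=v_{24}v_{36}v_{25}v_{13}=(v_{42}v_{25})(v_{36}v_{13}).
\]
The two factors commute. Each is a product of two unit vectors with inner product $-1/2$, and so has order $3$.

For even $n$, $w=v_{23}v_{4n}v_{3n}v_{12}$ has scalar part $-1/4$. A $5$-cycle rotates two orthogonal planes through $2\pi/5$ and $4\pi/5$. Its lift of order $5$ therefore has scalar part $-\cos(\pi/5)\cos(2\pi/5)=-1/4$. Hence $w$ is that lift.

The cycle types show that the images of $\Sigma(T_1)$ and $\Sigma(T_2)$ in $A_n$ share no element of prime order. Since $-1\notin\Sigma(T_1)$, we have a Beauville structure. It satisfies \eqref{noswap}, because $T_2$ has an entry of even order.

\emph{Step 3: mirrors.} Let $s$ invert $x$ and commute with $r$. In the first four rows $s$ acts on the long cycle of $x$ by $i\mapsto k-i$, and this is impossible:
\begin{itemize}
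\item In the first row $s$ preserves $\{1,3\}$ and $\{2,5\}$, so $4\equiv7\bmod n$.
\item In the second it fixes $3$ and preserves $\{1,2\}$, so $6\equiv3\bmod(n-1)$.
\item In the third it preserves $\{1,5\}$, so it fixes $3$ and then $6$. But a reflection of an odd cycle has only one fixed point.
\item In the fourth it preserves $\{1,2\}$ and $\{3,4,5,6\}$. But then $k=3$ and $s(3)=n-2\ge8$.
\end{itemize}
In the last row $s$ fixes $8$ and $1$, and must be the odd permutation $(2,3)(4,7)(5,6)$. So the only mirrors which match have two and four transpositions. The defect is $-1$, and the surface is pseudo-real.

\emph{Step 4: $n\le7$.} The group $\hat A_5=SL_2(5)$ is covered by Theorem \ref{none}.

In $\hat A_6=SL_2(9)$ one triple avoids the prime $5$. The proof of Proposition \ref{L2real} shows that its image in $A_6$ has orders $3,3,4$ or $4,4,4$. Its set $\Sigma$ thus contains $-1$, which gives \eqref{noswap}. An odd number of its traces equal $\pm\sqrt2$, so the field automorphism does not preserve the multiset of traces. Hence its mirrors come from $GL_2(9)$, and every matching has defect $1$.

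In $\hat A_7$ the only involution is $-1$, and \eqref{noswap} holds as it does for $A_7$. A matching of defect $-1$ pairs a product of three transpositions with a transposition $t$. Let $T$ be the triple with mirror $t$, and $(a,b,c)$ its image in $A_7$. If $t$ were of the first kind, the lifts of $t,ta,tb$ would have equal squares. All three would be transpositions, and $\langle a,b\rangle$ would be intransitive. So we may assume $b=ta^{-1}t$. Then $a$ has at most two orbits and, being even, is a $7$-cycle.

The reflection of this cycle which contains $t$ as a factor inverts $a$ and $b$. It also inverts their lifts, since $a,b$ have odd order. So $T$ has a mirror with three transpositions, and there is a matching of defect $1$.
\end{proof}

\subsection{Symplectic groups in characteristic two}

\begin{proof}[Proof of Theorem \ref{sp4}]
Let $G=Sp_4(q)$ with $q=2^e$. The graph automorphism has order $2e$ and generates $\Out(G)$. Let $\varphi$ be its $(e/2)$-th power. Then $\theta=\varphi^2$ is the field involution, with fixed group $Sp_4(\sqrt q)$. Put $\Gamma=G\rtimes\langle\theta\rangle$. Since $e/2$ is odd, $\varphi$ interchanges long and short roots. So it maps a semisimple element with a $2$-dimensional fixed space to one without fixed vectors.

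Let $A(q)\subset G$ consist of the elements with eigenvalues $\lambda^{\pm1},\nu^{\pm1}$, where $\lambda^{q-1}=\nu^{q+1}=1$ and $\lambda,\nu\ne1$. Their powers of prime order have $2$-dimensional fixed spaces, and their density tends to $1/4$. Let $A'\subset G\theta$ consist of the elements whose squares are conjugate to elements of $A(\sqrt q)$. By Shintani descent \cite[\S2]{FG}, the density of $A'$ in $G\theta$ also tends to $1/4$.

Choose $a\in G$ at random and let $e\to\infty$. We make three observations.
\begin{enumerate}
\item The probability that $a\in A(q)$ and $a\theta\in A'$ tends to $1/16$. To see this, expand both indicator functions in characters of $\Gamma$. The two linear characters give the product of the densities. By Cauchy--Schwarz the others contribute at most $\max|\chi(\theta)|/\chi(1)$. This tends to $0$, since $|\chi(\theta)|^2\le|C_\Gamma(\theta)|<2q^5$ and $\chi(1)\ge q(q-1)^2/2$ \cite{LaS}.
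\item The probability that $\langle a,\theta\rangle\ne\Gamma$ tends to $0$. As in \cite{LSh}, it is at most the sum of the fixed point ratios of $\theta$ in the faithful primitive actions of $\Gamma$. There are $O(\log q)$ such actions \cite{BHR}, and each ratio is at most $4/(3q)$ \cite{LSa}.
\item The probability that an involution of $C_\Gamma(\theta)$ inverts $a$ tends to $0$. There are $O(q^3)$ such involutions, each inverts $O(q^6)$ elements of $G$, and $|G|\sim q^{10}$.
\end{enumerate}
For large $e$ we can thus fix $a$ for which the first event occurs and the other two do not. Then $T=(a,\theta a\theta,(a\theta)^{-2})$ is a triple in $G$, and $\Sigma(T)\cap\varphi(\Sigma(T))=\{1\}$.

The order of the third entry divides $q-1$, while that of $a$ does not. So $N(T)$ fixes the third branch point. A mirror of $T$ would give, possibly after composition with $\theta$, a mirror of the first kind. This would be an involution of $C_\Gamma(\theta)$ inverting $a$, so $T$ has no mirror. On the other hand $z\mapsto-z$ lifts to an automorphism $f$ of $C=C(T)$ inducing $\theta$. Hence $N(T)=G\cup Gf$.

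Let $g\in G$ act on $C\times\bar C$ by $(g,\varphi(g))$. The action is free, and the quotient $S$ is a Beauville surface. The antiholomorphic map $(P,Q)\mapsto(Q,fP)$ normalizes the action, so $S\cong\bar S$.

Since $N(T)$ has no antiholomorphic element, every antiholomorphic automorphism of $S$ lifts to a map $(P,Q)\mapsto(f_1Q,f_2P)$ with $f_i\in N(T)$. The automorphisms $\psi_i$ induced by the $f_i$ satisfy $\psi_2=\varphi\psi_1\varphi$. In the abelian group $\Out(G)$ this gives $\psi_1\psi_2=\psi_1^2\theta=\theta\ne1$. So the square $(f_1f_2,f_2f_1)$ of the lift does not belong to $G$, and $S$ is not real.
\end{proof}

\end{document}
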